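\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{On the Burnside Problem for Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A finite group has finite exponent, and the Burnside problem asks for the
converse. The converse fails for general finitely generated groups [NA], but
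Burnside proved it for linear groups in characteristic zero [B].

The exponent of a Hopf algebra was studied by Kashina [Ka] and by Etingof and
Gelaki [EG1]. The latter proved that a semisimple and cosemisimple Hopf algebra
has finite exponent, and asked whether finite exponent forces a
finite-dimensional Hopf algebra in characteristic zero to be semisimple. Later
work has mostly kept the assumption of finite dimension. It includes Cauchy's
theorem [KSZ,NS], Kashina's divisibility conjecture in the group-theoretical
case [Li], and a positive answer to the above question when the coradical is a
Hopf subalgebra [LZ].

In this paper we drop this assumption, and prove Burnside theorems in which
finite dimension and semisimplicity are both conclusions. We use Kashina's form
of the exponent (see Remark \ref{compare}).

We first show that a finitely generated Hopf algebra whose exponent is finite
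and non-zero in the ground field has only finitely many simple modules of each
dimension. It follows that if it satisfies a polynomial identity, then it is
finite-dimensional, semisimple and cosemisimple. In characteristic zero we
obtain the same conclusion for involutive coquasitriangular Hopf algebras, with
no assumption on identities or integrals. In these results it is enough that
each element has finite order. Finally, for {\em any} involutive Hopf algebra of
finite exponent in characteristic zero, we prove that every finite-dimensional
Yetter--Drinfeld module generates a fusion category. For group algebras this
contains Burnside's theorem.

We do not settle Kashina's conjecture that the exponent of a semisimple and
cosemisimple Hopf algebra divides its dimension. Other problems which we leave
open are listed in the last section.

\section{Periodic Hopf Algebras and Their Elementary Properties}

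Throughout, $k$ is an algebraically closed field, and $H$ is a Hopf algebra over
$k$ of any dimension. We write $\Delta(h)=h_1\ot h_2$. Comodules are right
comodules, with coaction $v\mapsto v_0\ot v_1$. We call $H$ involutive if
$S^2=I$. The Sweedler powers are
$$h^{[n]}=h_1h_2\cdots h_n,\qquad h^{[0]}=\ep(h)1.$$
If a finite-dimensional comodule has coaction
$e_j\mapsto\sum_ie_i\ot w_{ij}$, then its matrix $w=(w_{ij})$ satisfies
$(w^n)_{ij}=w_{ij}^{[n]}$.

\begin{Definition}
A positive integer $n$ kills a subcoalgebra $C\subseteq H$ if
$h^{[n]}=\ep(h)1$ for all $h\in C$. The exponent $e(H)$ is the least $n$ which
kills $H$, or $\infty$ if there is none. We call $H$ periodic if every
finite-dimensional subcoalgebra is killed by some $n$ which is non-zero in $k$.
\end{Definition}

\begin{Proposition}\label{elem}
Let $H$ be periodic. Then:
\begin{enumerate}
\item If $n$ kills $C$, then so does every multiple of $n$.
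\item The subalgebra generated by a subcoalgebra is a periodic Hopf subalgebra.
\item The antipode is surjective.
\item If $S$ is injective and $n$ kills $C$, then $h_n\cdots h_2h_1=\ep(h)1$ for
$h\in C$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\iota:C\to H$ be the inclusion. Its inverse in the convolution algebra
$\Hom(C,H)$ is $S$, and $n$ kills $C$ exactly when $\iota^{*n}=1$. This gives
part 1. Parts 2 and 3 follow from $S=\iota^{*(n-1)}$ and $\iota=S^{*(n-1)}$
respectively. Part 4 follows from $S(h_n\cdots h_1)=S^{*n}(h)=\ep(h)1$.
\end{proof}

\begin{Remark}\label{compare}
The number $exp(H)$ of [EG1] is defined with
$h_1S^{-2}(h_2)\cdots S^{-2n+2}(h_n)$ in place of $h^{[n]}$. If
$S^2(h)=ghg^{-1}$ for a grouplike $g$, this expression equals
$(hg^{-1})^{[n]}g^n$, and $exp(H)=e(H)$. In particular the two exponents agree
for involutive $H$. We do not claim that they agree in general.
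\end{Remark}

\begin{Example}\label{ex}
A finite-dimensional semisimple and cosemisimple Hopf algebra $K$ is involutive
and has $\dim K\ne0$ in $k$ [LR1,LR2,EG2], and $e(K)$ divides $(\dim K)^3$
[EG1]. So a directed union of such Hopf algebras is periodic. The group algebra
of an infinite Burnside group in characteristic zero is periodic, but is not
such a union. In characteristic $p$, the polynomial algebra on a primitive
element has exponent $p$, which explains the condition $n\neq0$ in $k$.
\end{Example}

We will need two criteria for cosemisimplicity. The first uses the indicator
$\tr(h\mapsto S(h)^{[m]})$ of [KMN,Sh], the cyclic operator of [CM], and a
congruence of the kind used for Cauchy's theorem in [KSZ] (see also [GLL]).

\begin{Lemma}\label{fd}
A finite-dimensional periodic Hopf algebra $H$ is semisimple and cosemisimple.
\end{Lemma}

\begin{proof}
By [LR1] it suffices to show that $\tr(S^2)\ne0$. Let $N$ kill $H$, with
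$N\ne0$ in $k$, and let $m$ be a positive multiple of $N$.

Put $H^+=\ker\ep$. For left modules $U,U'$, the space $H^+(U\ot U')$ is spanned
by the elements $hu\ot u'-u\ot S(h)u'$. Hence $h\ot y\mapsto y\ot S^2(h)$, for
$h\in H$ and $y\in H^{\ot m}$, induces an operator $\tau$ on
$H^{\ot(m+1)}/H^+H^{\ot(m+1)}$. Identify this quotient with $H^{\ot m}$ by
$y\mapsto y\ot1$. Then $\tau^{m+1}=(S^2)^{\ot m}$, and
$$\tau(h\ot a^2\ot\cdots\ot a^m)
=S(h)_1a^2\ot\cdots\ot S(h)_{m-1}a^m\ot S(h)_m.$$
The partial trace of $\tau$ over the last $m-1$ factors is
$h\mapsto S(h)^{[m]}=\ep(h)1$. Therefore $\tr\tau=1$.

In characteristic $p$, choose $m$ so that $m+1$ is a power of $p$. Then
$\tr(S^2)^m=(\tr\tau)^{m+1}=1$. In characteristic zero, choose $m$ so that
$\ell=m+1$ is prime. Since $S$ has finite order [R], so does $\tau$. Hence
$\tr(S^2)^m=\tr(\tau^\ell)\equiv(\tr\tau)^\ell=1$ modulo $\ell$ in the ring of
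algebraic integers.
\end{proof}

The second criterion is close to the theorem of [LZ] mentioned above, but we
need it in infinite dimension.

\begin{Lemma}\label{chev}
Let $H$ be involutive and periodic. If its coradical is a subalgebra, then $H$
is cosemisimple.
\end{Lemma}

\begin{proof}
Let $K\subseteq H'$ be the first two terms of the coradical filtration. Then $K$
is a Hopf subalgebra, and $Q=H'/K$ is a Hopf bimodule over $K$. It suffices to
show that $Q=0$. Let $V\subseteq Q$ be the space of right coinvariants. By the
fundamental theorem of Hopf modules, the action $K\ot V\to Q$ is bijective. So
$V$ maps isomorphically onto $Q/K^+Q$.

Let $U\subseteq H'$ be the preimage of $V$, and let $\pi:H'\to Q/K^+Q$ be the
projection. Since $V$ is stable under the left coaction, every $x\in U$
satisfies
$$\Delta(x)=x\ot1+\sum_ia_i\ot x^i,\qquad a_i\in K,\ x^i\in U.$$
Thus $x=\ep(x)1+\sum\ep(a_i)x^i$ and $x^{[n+1]}=x+\sum a_i(x^i)^{[n]}$.
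By induction, $x^{[n]}\in H'$ and $\pi(x^{[n]})=n\pi(x)$ for all $x\in U$.
Periodicity now gives $\pi(x)=0$. Hence $V=0$ and $Q=0$.
\end{proof}

\section{Rigidity of Simple Modules and Polynomial Identities}

In this section the characteristic is arbitrary. We show that simple modules
over a periodic Hopf algebra cannot be deformed.

\begin{Theorem}\label{rigid}
Let $H$ be a periodic Hopf algebra. Then:
\begin{enumerate}
\item $\Ext^1_H(M,M)=0$ for every finite-dimensional simple $H$-module $M$.
\item If $H$ is finitely generated as an algebra, then it has only finitely many
isomorphism classes of simple modules of each finite dimension.
\end{enumerate}
\end{Theorem}

We postpone the proof, and first deduce our first Burnside theorem.

\begin{Theorem}\label{pi}
A Hopf algebra $H$ satisfying a polynomial identity is periodic if and only if
it is a directed union of finite-dimensional semisimple and cosemisimple Hopf
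subalgebras. In particular, if it is periodic and finitely generated, then it is
finite-dimensional, semisimple and cosemisimple.
\end{Theorem}

\begin{proof}
The ``if'' part is Example \ref{ex}. For the converse, part 2 of Proposition
\ref{elem} lets us assume that $H$ is finitely generated as an algebra. We use
three standard facts about a finitely generated algebra with a polynomial
identity [MR, Chapter 13]: its simple modules have bounded finite dimension, its
Jacobson radical $J$ is nil, and it is finite-dimensional if it is algebraic
over $k$. By the first fact and Theorem \ref{rigid}, $H$ has finitely many simple
modules, and $\dim H/J<\infty$. By the second, $H$ is algebraic. By the third, it
is finite-dimensional, and Lemma \ref{fd} applies.
\end{proof}

Theorem \ref{rigid} rests on the following lemma. It is a non-commutative form
of the fact that the $n$-th power map of a Lie group has differential $n$ at the
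identity.

\begin{Lemma}\label{der}
Let $H$ be periodic, let $B$ be an $H$-bimodule, and let $t:B\to k$ be a linear
function with $t(hb)=t(bh)$ for all $h\in H$, $b\in B$. Then $t\circ\delta=0$ for
every derivation $\delta:H\to B$.
\end{Lemma}

\begin{proof}
Put $\omega(h)=S(h_1)\delta(h_2)$. The Leibniz rule gives $\omega(1)=0$ and
$$\omega(gh)=S(h_1)\omega(g)h_2+\ep(g)\omega(h),\qquad
\delta(S(h))=-\omega(h_1)S(h_2).$$
Define $F_n(h)=t\bigl(\omega(h_1^{[n]})S(h_2)\bigr)$, so that
$F_1=-t\circ\delta\circ S$. Since $h^{[n+1]}=h_1^{[n]}h_2$, we have
\begin{align*}
F_{n+1}(h)&=t\bigl(S(h_2)\,\omega(h_1^{[n]})\,h_3S(h_4)\bigr)+F_1(h)\\
&=t\bigl(S(h_2)\,\omega(h_1^{[n]})\bigr)+F_1(h)=F_n(h)+F_1(h).
\end{align*}
Hence $F_n=nF_1$. If $n$ kills a subcoalgebra containing $h$, then
$F_n(h)=t(\omega(1)S(h))=0$. By periodicity $F_1=0$, and the lemma follows
because $S$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
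1. A self-extension of $M$ is given by a derivation $\delta:H\to\End_k(M)$, and
it splits if $\delta$ is inner. Let $P$ be the annihilator of $M$, so that
$H/P=\End_k(M)$. The restriction of $\delta$ to $P$ is a bimodule map. Thus
$\delta(P)$ is an ideal of $\End_k(M)$. By Lemma \ref{der} it consists of
traceless matrices, so it is zero. Therefore $\delta$ descends to a derivation
of a matrix algebra, and is inner.

2. The $d$-dimensional representations of $H$ form an affine scheme of finite
type. By part 1 and Voigt's lemma [G], the $GL_d$-orbit of each simple
representation is open. A noetherian space cannot contain infinitely many
disjoint non-empty open sets.
\end{proof}

\section{Coquasitriangular Hopf Algebras and Yetter--Drinfeld Modules}

In this section $k$ has characteristic zero, and a braiding takes the place of
the polynomial identity.

\begin{Theorem}\label{cqt}
A coquasitriangular Hopf algebra $H$ is involutive and periodic if and only if
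it is a directed union of finite-dimensional semisimple Hopf subalgebras. In
particular, if it is involutive, periodic and finitely generated, then it is
finite-dimensional and semisimple.
\end{Theorem}

\begin{Theorem}\label{yd}
Let $H$ be any involutive Hopf algebra of finite exponent. Then every
finite-dimensional Yetter--Drinfeld module $X$ over $H$ is semisimple, and only
finitely many simple Yetter--Drinfeld modules occur in the tensor powers of $X$.
\end{Theorem}

Both theorems are proved below. Recall that a module is inner faithful if no
non-zero Hopf ideal annihilates it.

\begin{Corollary}\label{lin}
Let $H$ be an involutive Hopf algebra of finite exponent. If some
finite-dimensional Yetter--Drinfeld module $X$ is inner faithful as an
$H$-module, then $H$ is finite-dimensional and semisimple.
\end{Corollary}

\begin{proof}
The common annihilator of the modules $X^{\ot n}$, $n\ge0$, is a bi-ideal. Since
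$S$ is a Sweedler power, it is a Hopf ideal, and so it is zero. It has finite
codimension by Theorem \ref{yd}. Now apply Lemma \ref{fd}.
\end{proof}

\begin{Remark}
Take $H=k[G]$ for a group $G\subseteq GL(X)$, and give $X$ the trivial coaction.
Then Corollary \ref{lin} is Burnside's theorem.
\end{Remark}

Until the end of the proof of Theorem \ref{cqt}, $(H,r)$ is involutive, periodic
and coquasitriangular, and $V,X,Y$ denote finite-dimensional comodules. Our
conventions are
$$r(ab,c)=r(a,c_1)r(b,c_2),\qquad r(a,bc)=r(a_1,c)r(a_2,b),$$
and the braiding is $c_{V,Y}(v\ot y)=r(v_1,y_1)\,y_0\ot v_0$. Since $S^2=I$, the
canonical map $V\to V^{**}$ is a pivotal structure, and ordinary partial traces
of comodule maps are comodule maps. Let $\theta_V$ be the partial trace of
$c_{V,V}$ over the first factor. Explicitly, $\theta_V(v)=v_0\theta(v_1)$, where
$\theta(h)=r(h_1,h_2)$. As in any braided pivotal category [EGNO, \S8.10],
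\begin{equation}\label{bal}
\theta_{V\ot Y}=c_{Y,V}c_{V,Y}(\theta_V\ot\theta_Y).
\end{equation}

We need three lemmas.

\begin{Lemma}\label{coss}
$H$ is cosemisimple.
\end{Lemma}

\begin{proof}
First we show that each $\theta_V$ has finite order. This is the dual form of
the computation of the order of the Drinfeld element in [EG1]. Put
$f_n(h)=r(h_1,h_2^{[n]})$. Since the $\theta_V$ are comodule maps, $\theta$ is
central in $H^*$. Therefore
$$f_{n+1}(h)=r(h_1,h_2h_3^{[n]})=r(h_1,h_4^{[n]})\,r(h_2,h_3)=(\theta*f_n)(h).$$
So $f_n=\theta^{*n}$, and $\theta_V^n=1$ whenever $n$ kills the coefficient
coalgebra of $V$. By (\ref{bal}) and naturality, $c_{Y,V}c_{V,Y}$ is a product of
two commuting operators of finite order, so it has finite order too.

Now let $Y$ be a comodule whose socle is the trivial comodule $k$. It is
indecomposable, so each of its endomorphisms has only one eigenvalue, which can
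be read off on the socle. In particular $\theta_Y=1$. For any $V$, the partial
trace of $c_{Y,V}c_{V,Y}$ over $V$ is an endomorphism of $Y$ with eigenvalue
$\dim V$. Hence
$$\tr(c_{Y,V}c_{V,Y})=\dim(V\ot Y).$$
In characteristic zero, an operator of finite order whose trace equals the
dimension is the identity. So $c_{Y,V}c_{V,Y}=1$.

Let $K$ be the subalgebra generated by the coefficients of $Y$. It is a Hopf
subalgebra, and its finite-dimensional comodules are subquotients of sums of
tensor powers of $Y$. Hence on this category the braiding is symmetric and
$\theta=1$. The dimension of $V$ as an object of this symmetric category is the
trace on $V$ of the function $f_{-1}(h)=r(h_1,S(h_2))$. The calculation above,
with $h^{[-1]}=S(h)$, gives $\theta*f_{-1}=\ep$. So this dimension is $\dim V$.

By Deligne's theorem [D, 7.1 and 6.20], a finitely generated symmetric tensor
category over $k$ in which all dimensions are non-negative integers is the
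representation category of an affine algebraic group. By Chevalley's theorem
[C], tensor products of simple objects in such a category are semisimple. Thus
the coradical of $K$ is a subalgebra, and $K$ is cosemisimple by Lemma
\ref{chev}. Therefore $Y=k$. It follows that $k$ is its own injective hull, so
$H$ is cosemisimple.
\end{proof}

Let $Gr(H)$ be the Grothendieck ring of finite-dimensional comodules. It is
commutative. The next lemma computes the character of a cabling braid, an idea
which comes from the treatment of torus knots in [RJ].

\begin{Lemma}\label{cong}
Let $X$ be a simple comodule whose matrix satisfies $w^N=1$. Then for every prime
$\ell\equiv1\pmod N$ there is an integer $m_\ell$ with
$[X]^\ell-m_\ell[X]\in\ell\,Gr(H)$.
\end{Lemma}

\begin{proof}
Let $\beta=c_{X,X^{\ot(\ell-1)}}\in\End(X^{\ot\ell})$, and let $W$ be the matrix
of the comodule $X^{\ot\ell}$. The element $\tr(\beta W)\in H$ equals
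$$\sum r(w_{aj_1},\,w_{i_2j_2}\cdots w_{i_\ell j_\ell})\;
w_{j_1i_2}w_{j_2i_3}\cdots w_{j_{\ell-1}i_\ell}\,w_{j_\ell a},$$
with summation over all indices. Summing only over $i_2,\dots,i_\ell$ and
$j_2,\dots,j_{\ell-1}$, we find
$$\sum w_{j_1i_2}\cdots w_{j_{\ell-1}i_\ell}\ot w_{i_2j_2}\cdots w_{i_\ell j_\ell}
=\Delta\bigl((w^{\ell-1})_{j_1j_\ell}\bigr)=\delta_{j_1j_\ell}1\ot1.$$
Hence $\tr(\beta W)=\sum_{a,j}r(w_{aj},1)w_{ja}=\chi_X$, the character of $X$.

On the other hand, by Lemma \ref{coss},
$\tr(\beta W)=\sum_Y\tr(\beta_Y)\chi_Y$. Here $Y$ runs over the simple comodules,
and $\beta_Y$ is the action of $\beta$ on $\Hom(Y,X^{\ot\ell})$. The $\chi_Y$ are
linearly independent, so $\tr\beta_Y=0$ for $Y\not\cong X$.

The braid $\beta^\ell$ is the full twist on $\ell$ strands. So by (\ref{bal}),
$\beta_Y^\ell$ is the non-zero scalar $\theta_Y\theta_X^{-\ell}$. Thus for
$Y\not\cong X$, a rescaling of $\beta_Y$ has trace zero and $\ell$-th power $1$.
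All $\ell$-th roots of unity then have the same multiplicity as its eigenvalues,
and $\ell$ divides $\dim\Hom(Y,X^{\ot\ell})$.
\end{proof}

The third lemma plays these congruences against an archimedean bound, as in the
rationality criterion of Borel and Dwork [Dw].

\begin{Lemma}\label{alg}
For every simple comodule $X$, the element $x=[X]$ of $Gr(H)$ is algebraic over
$\mathbb Q$.
\end{Lemma}

\begin{proof}
Suppose that the powers of $x$ are linearly independent. Give $Gr(H)$ the inner
product in which the simple comodules are orthonormal, and put $d=\dim X$. Then
$\|x^i\|\le d^i$. Let $L$ be the lattice with basis $1,x,\dots,x^{m-1}$, and let
$L'=Gr(H)\cap\mathbb QL$. The Gram determinant of $L'$ is a positive integer.
That of $L$ is at most $d^{m(m-1)}$, by Hadamard's inequality. Therefore
\begin{equation}\label{index}
[L':L]\le d^{m(m-1)/2}.
\end{equation}

Choose $N$ with $w^N=1$, and a finite set $P$ of primes $\ell\equiv1\pmod N$. For
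$\ell\in P$ and $0\le i<m$, write $i=q\ell+s$ with $0\le s<\ell$. By Lemma
\ref{cong},
$$x^s\Bigl(\frac{x^\ell-m_\ell x}{\ell}\Bigr)^q\in L'.$$
Multiplied by $\ell^q$, these elements are monic integer polynomials in $x$ of
degrees $0,\dots,m-1$, so they become a basis of $L$. Hence $[L':L]$ is divisible
by $\ell$ to the power
$$\sum_{i<m}\lfloor i/\ell\rfloor\ge\frac{m(m-1)}{2\ell}-m.$$
This holds for each $\ell\in P$. Comparing with (\ref{index}) and letting
$m\to\infty$, we get
$$\sum_{\ell\in P}\frac{\log\ell}{\ell}\le\log d.$$
But by Dirichlet's theorem the sum over all primes $\ell\equiv1\pmod N$ diverges,
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cqt}]
The ``if'' part is Example \ref{ex}, since semisimplicity implies
cosemisimplicity in characteristic zero [LR1]. Conversely, by Lemma \ref{coss} a
finite-dimensional subcoalgebra $C\subseteq H$ is the sum of the coefficient
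coalgebras of simple comodules $X_1,\dots,X_s$. Their classes commute, so by
Lemma \ref{alg} they generate a finite-dimensional subalgebra of
$Gr(H)\ot\mathbb Q$. Hence only finitely many simple comodules occur in tensor
products of the $X_i$. As $H$ is cosemisimple, the subalgebra generated by $C$ is
finite-dimensional. By Proposition \ref{elem} and Lemma \ref{fd}, it is a
semisimple Hopf subalgebra.
\end{proof}

It remains to prove Theorem \ref{yd}. The point is an infinite-dimensional
version of the invariance of the exponent under taking the double [EG1].

\begin{proof}[Proof of Theorem \ref{yd}]
Put $N=e(H)$. We use right-right Yetter--Drinfeld modules, so that
\begin{equation}\label{ydrel}
x_0h_1\ot x_1h_2=(xh_2)_0\ot h_1(xh_2)_1.
\end{equation}
The finite-dimensional ones form a braided tensor category with a fiber functor.
By reconstruction [EGNO, \S5.4], it is the category of finite-dimensional
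comodules over a coquasitriangular Hopf algebra $A$. Since $H$ is involutive, the
canonical maps $X\to X^{**}$ are morphisms, so $A$ is involutive. By Theorem
\ref{cqt}, it suffices to prove that $N$ kills $A$.

For a right $H$-module $M$ and an $H$-comodule $V$, put
$R_{M,V}(m\ot v)=mv_1\ot v_0$. By part 4 of Proposition \ref{elem},
$R_{M,V}^N=1$. Let $X$ be a finite-dimensional Yetter--Drinfeld module. On
$M\ot X\ot V$, relation (\ref{ydrel}) gives
$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$. It follows that the operators
$$R_{13}R_{12}=R_{M,X\ot V}\quad\text{and}\quad R_{13}R_{23}=R_{M\ot X,V}$$
commute. So $T_X=R_{12}^{-1}R_{23}=(R_{13}R_{12})^{-1}(R_{13}R_{23})$ satisfies
$T_X^N=1$.

The operator $T_X$ is natural in $X$. Hence there is a linear map
$\pi_{M,V}:A\to\End_k(M\ot V)$ such that $T_X$, viewed as a matrix with respect
to a basis of $X$, is $(\pi_{M,V}(w_{ij}))$, where $w$ is the matrix of the
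$A$-comodule $X$. On $M\ot X\ot X'\ot V$ we have
$$T_{X\ot X'}=R_{M,X}^{-1}R_{M,X'}^{-1}R_{X,V}R_{X',V}=T_XT_{X'}.$$
So $\pi_{M,V}$ is an algebra homomorphism, and it annihilates the entries of
$w^N-1$. We are done if the $\pi_{M,V}$ have no common kernel.

Let $a$ lie in all the kernels. Write $a=\tr(fw)$ for some $X$ and some
$f\in\End_k(X)$. Take $M=H$, and let $V$ range over the finite-dimensional
subcomodules of $H$. Evaluating $\pi_{M,V}(a)$ on $1\ot h$ and applying $\ep$ to
the second factor, we see that $\tr(f\,\cdot)$ vanishes on the span $E$ of the
operators
$$x\mapsto(xh)_0\,\varphi((xh)_1),\qquad h\in H,\ \varphi\in H^*.$$
By (\ref{ydrel}), $E$ is the subalgebra of $\End_k(X)$ generated by the actions
of $H$ and $H^*$. Thus it is a Yetter--Drinfeld submodule of
$\End_k(X)\cong X^{\oplus\dim X}$, and so it is stable under $A^*$. Since it
contains the identity, it contains the image of $A^*$ in $\End_k(X)$. Therefore
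every linear function on $A$ vanishes at $a$, and $a=0$.
\end{proof}

\section{Concluding Remarks}

We end with three problems suggested by these results.

\begin{Question}\label{q1}
Is every periodic Hopf algebra cosemisimple and involutive?
\end{Question}

Theorem \ref{pi} gives a positive answer in the presence of a polynomial
identity. A positive answer in general would remove the assumption $S^2=I$ from
Section 4. We do not know how to remove it even when $H$ is coquasitriangular.

\begin{Question}
Let $H$ be a finitely generated Hopf algebra of finite exponent in
characteristic zero, with a finite-dimensional inner faithful module. Must $H$
be finite-dimensional?
\end{Question}

Corollary \ref{lin} covers the case when $H$ is involutive and the module has a
Yetter--Drinfeld structure.

\begin{Question}
Is a finitely generated periodic Hopf algebra of finite Gelfand--Kirillov
dimension finite-dimensional?
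\end{Question}

Finitely generated algebras with a polynomial identity have finite
Gelfand--Kirillov dimension, so this would extend Theorem \ref{pi}. For group
algebras it follows from Gromov's theorem on groups of polynomial growth.

\end{document}
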